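\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{(d)}{=}}

\begin{document}

\title[Canonical representation of set-indexed L\'evy processes]
{Set-indexed L\'evy processes:\\ A short proof of the canonical representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G51, 60G57, 60G60, 60E07}

\begin{abstract}
We give a short proof of the theorem of Herbin and Merzbach which identifies
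set-indexed L\'evy processes with infinitely divisible laws and with stationary
independently scattered random measures. Both descriptions are reduced to the
same characteristic functional by one argument. A maximal element argument takes
the place of flows, and no structure theorem for random measures is used.
The continuity of the reference measure, implicit in the original proof, is
shown to be necessary and sufficient for the theorem.
\end{abstract}

\maketitle

\section{Introduction}

The law of a real-parameter L\'evy process is described by one infinitely
divisible distribution. Herbin and Merzbach \cite{HM} extended this fact to
processes indexed by a collection $\cA$ of compact subsets of a measure space
$(\cT,m)$, where stationarity is expressed through $m$. Their Canonical
Representation Theorem \cite[Theorem 4.3]{HM} has three parts: the marginals of
such a process are the powers $\mu^{m(U)}$ of one law $\mu$; these processes
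correspond exactly to the $m$-stationary infinitely divisible independently
scattered random measures (ISRM); and every infinitely divisible $\mu$ occurs.
It also gives the finite-dimensional distributions. Our purpose is to prove all
of this more simply. Processes indexed by subsets of a cube had been studied
earlier, notably by Bass and Pyke \cite{BP}.

The proof in \cite{HM} treats the two directions separately. Starting from a
process, it uses the existence of continuous flows (see \cite{IM}) to cut sets
into pieces of equal measure. Starting from a random measure, it uses the
L\'evy-Khintchine representation of Rajput and Rosi\'nski \cite{RR} and solves a
functional equation for each of the three characteristics. Further arguments
deal with countable additivity and with the equivalence of two forms of
stationarity. The joint laws are found by conditioning, as multiple integrals,
and the process is constructed from these integrals.

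Here we observe that the two starting points share three elementary properties,
and that these properties alone force the identity
\begin{equation}\label{eq:star}
E\Big[\exp\Big(i\sum_{j=1}^n z_j\,\Delta X_{C_j}\Big)\Big]
=\exp\int_{\cT}\psi\Big(\sum_{j=1}^n z_j\ind_{C_j}\Big)\,dm ,
\qquad\text{where } e^{\psi}=\hat\mu .
\end{equation}
Every assertion of the theorem can be read off \eqref{eq:star}, including the
consistency and the additivity needed for the construction. The only geometric
input is that $m$ takes all intermediate values on $\cA$, and this has a direct
proof of a few lines. Neither flows nor L\'evy-Khintchine triplets appear.

Several ingredients are borrowed. The right side of \eqref{eq:star} is the
functional of L\'evy white noise of Gelfand and Vilenkin \cite{GV}, which is
familiar from integration against random measures \cite{UW,RR}. The passage from
rational to real convolution powers is classical \cite[Section 7]{Sato}; it is
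used in \cite{HM}, from which we also keep the induction leading from $\cA$ to
general increments and the use of Kolmogorov's theorem. The maximal element
argument imitates a standard proof of Sierpi\'nski's theorem on the range of a
non-atomic measure \cite{Sier}, with connectedness in place of the absence of
atoms. Hannebicque and Herbin \cite{HH} also regard a set-indexed L\'evy process
as a linear functional on simple functions. They build on the results of
\cite{HM}, and they take as an axiom a midpoint property close to our
Proposition \ref{prop:ivt}.

Section \ref{sec:frame} fixes the framework and proves the intermediate value
property. Section \ref{sec:def} recalls the definitions and explains the role of
the continuity of $m$. Section \ref{sec:id} contains the proof of
\eqref{eq:star} and of the theorem.

\section{Framework and intermediate values}\label{sec:frame}

Let $\cT$ be a locally compact metric space, $m$ a Radon measure on $\cT$, and
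$\cA$ an indexing collection in the sense of \cite[Definition 2.1]{HM}. We only
need the following part of that setting.
\begin{itemize}
\item[(A1)] The members of $\cA$ are compact and connected, $\emptyset\in\cA$,
and $\cA$ is closed under arbitrary intersections. The intersection $\emptyset'$
of all its nonempty members is nonempty, and $m(\emptyset')=0$.
\item[(A2)] If an increasing sequence in $\cA$ stays in a compact set, the
closure of its union belongs to $\cA$.
\item[(A3)] Each $V\in\cA$ is the intersection of a decreasing sequence of sets
$g_n(V)$ such that $V\subseteq g_n(V)^\circ$ and $g_n(V)\cap U\in\cA$ for all
$U\in\cA$.
\end{itemize}
(In \cite{HM}, (A2) is stated for sequences lying in one term of an increasing
sequence $(B_n)$ whose interiors cover $\cT$. Every compact set lies in such a
term.) Monotonicity is always meant in the wide sense.

For sets of $\cA$, we write $U_n\to A$ when
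\[
\overline{\bigcup_n\bigcap_{k\ge n}U_k}=\bigcap_n\overline{\bigcup_{k\ge n}U_k}=A.
\]
A decreasing sequence converges to its intersection, and a sequence as in (A2)
converges to the closure of its union. The measure is assumed to be continuous:
\begin{equation}\label{eq:M}
U_n\to A\quad\Longrightarrow\quad m(U_n\triangle A)\to0. \tag{M}
\end{equation}
This property is used in the proof of \cite[Theorem 4.3]{HM}, although it is not
listed among the hypotheses. It costs no generality, because the conclusion of
that theorem implies it (Remark \ref{rem:M}).

\begin{proposition}\label{prop:ivt}
For all $U\in\cA$ and $0\le s\le m(U)$, there exists $V\in\cA$ such that
$V\subseteq U$ and $m(V)=s$.
\end{proposition}

\begin{proof}
We may suppose $U\ne\emptyset$. The family
\[
\cV=\{V\in\cA:\ \emptyset\ne V\subseteq U,\ m(V)\le s\}
\]
contains $\emptyset'$. Given a nonempty chain in $\cV$, take a dense sequence
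$(x_k)$ in its union, which is separable since $U$ is compact, and increasing
members $V_k\supseteq\{x_1,\dots,x_k\}$ of the chain. The set
$\overline{\bigcup_kV_k}$ contains every member of the chain, and it belongs to
$\cV$ by (A2) and \eqref{eq:M}. By Zorn's lemma, $\cV$ has a maximal element $V$.

Suppose that $m(V)<s$. The sets $g_n(V)\cap U\in\cA$ decrease to $V$, so for
large $n$ they belong to $\cV$, and then they equal $V$ by maximality. Hence
$V=g_n(V)^\circ\cap U$ is open in $U$. It is also closed and nonempty, and $U$
is connected. Thus $V=U$, which contradicts $s\le m(U)$.
\end{proof}

Let $\cC$ be the class of sets $C=U\setminus(U_1\cup\dots\cup U_n)$, with
$n\ge0$ and $U,U_1,\dots,U_n\in\cA$. A real process $X=\{X_U;\;U\in\cA\}$ has
\emph{definite increments} if $X_\emptyset=0$ and
\begin{equation}\label{eq:ie}
\Delta X_C=\sum_{J\subseteq\{1,\dots,n\}}(-1)^{|J|}\,X_{U\cap\bigcap_{j\in J}U_j}
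\end{equation}
depends only on the set $C$. Identities between random variables are understood
almost surely. If we write \eqref{eq:ie} for $C\setminus W$ with $U_{n+1}=W$,
and separate the terms according to whether $n+1\in J$, we obtain
\begin{equation}\label{eq:split}
\forall C\in\cC,\ \forall W\in\cA;\quad
\Delta X_C=\Delta X_{C\cap W}+\Delta X_{C\setminus W}.
\end{equation}

\section{Definitions and an example}\label{sec:def}

In the next two definitions, taken from \cite[Sections 3 and 4]{HM}, $X$ has
definite increments.

\begin{definition}\label{def:levy}
$X$ is a \emph{set-indexed L\'evy process} if
\begin{enumerate}
\item $X_{\emptyset'}=0$;
\item its increments over pairwise disjoint sets of $\cC$ are independent;
\item $(\Delta X_{U_j\setminus V})_{j\le n}\eqd(X_{A_j})_{j\le n}$ whenever
$V\in\cA$ and $(U_j)_{j\le n}$, $(A_j)_{j\le n}$ are increasing sequences in
$\cA$ with $m(U_j\setminus V)=m(A_j)$ for each $j$;
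\item $X_{U_n}\to X_A$ in probability whenever $U_n\to A$ in $\cA$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:isrm}
$\Delta X$ is an \emph{ISRM} if, for every sequence $(C_k)$ of pairwise disjoint
sets of $\cC$, the variables $\Delta X_{C_k}$ are independent and, when
$C=\bigcup_kC_k$ is in $\cC$, the series $\sum_k\Delta X_{C_k}$ converges almost
surely to $\Delta X_C$. It is \emph{infinitely divisible} if each $\Delta X_C$
is, and \emph{$m$-stationary} if the law of $\Delta X_C$ is a function of $m(C)$.
\end{definition}

The following remark and example, in which \eqref{eq:M} is not assumed, are not
used in the proofs.

\begin{remark}\label{rem:M}
The existence statement of the theorem, for $\mu=\delta_1$, says that
$X_U=m(U)$ is a set-indexed L\'evy process. It therefore gives $m(U_n)\to m(A)$
whenever $U_n\to A$. In that situation the sets
$V_n=\bigcap_{k\ge n}U_k\subseteq U_n\cap A$ also converge to $A$, so that
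\[
m(U_n\triangle A)\le m(U_n)+m(A)-2m(V_n)\to0 .
\]
Thus \eqref{eq:M} holds on every space $(\cT,\cA,m)$ on which the theorem is true.
\end{remark}

\begin{example}
Lebesgue measure satisfies \eqref{eq:M} on the rectangles $[0,t]$ of $\R_+^N$,
but a general Radon measure need not. Let $\cT=[0,2]$, let $\cA$ consist of
$\emptyset$ and the intervals $[0,t]$, and let $m=\lambda+3\delta_1$, where
$\lambda$ is Lebesgue measure. The value of $m(C)$ determines $\lambda(C)$, so
$X_U=\lambda(U)$ is a set-indexed L\'evy process. Since $X_{[0,1/2]}=m([0,1/2])$
and $X_{\cT}\ne m(\cT)$, its marginals are not of the form $\mu^{m(U)}$. So the
first part of the theorem can also fail without \eqref{eq:M}.
\end{example}

\section{Infinitely divisible laws and the representation}\label{sec:id}

If $\mu$ is an infinitely divisible law on $\R$, then $\hat\mu=e^\psi$ for a
unique continuous function $\psi$ with $\psi(0)=0$, called its \emph{exponent}.
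For $t\ge0$, $e^{t\psi}$ is the characteristic function of an infinitely
divisible law, denoted by $\mu^t$ (see \cite[Section 7]{Sato}). Apart from this
and the basic properties of characteristic functions, we use two textbook
results (see \cite{Kal}). The first is Kolmogorov's theorem: a consistent family
of finite-dimensional laws is realized by a process. The second is L\'evy's
theorem: a series of independent variables that converges in probability
converges almost surely.

\begin{proposition}\label{prop:main}
For a process $X$ with definite increments, the following are equivalent.
\begin{enumerate}[(a)]
\item $X$ is a set-indexed L\'evy process.
\item $\Delta X$ is an $m$-stationary ISRM.
\item $X$ has independent increments; $\Delta X_{U\setminus V}\eqd X_A$ for all
$U,V,A\in\cA$ with $m(U\setminus V)=m(A)$; and $X_{V_n}\to X_V$ in probability
whenever $V_n\downarrow V$ in $\cA$.
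\item There is an infinitely divisible law $\mu$, with exponent $\psi$, such that
\eqref{eq:star} holds for all $n\ge1$, $C_1,\dots,C_n\in\cC$ and
$z_1,\dots,z_n\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)\Rightarrow(c)$ is contained in Definition \ref{def:levy}. For
$(b)\Rightarrow(c)$, only the last property has to be checked. Countable
additivity on $V_1\setminus V=\bigcup_n(V_n\setminus V_{n+1})$ gives
$X_{V_1}-X_{V_n}\to X_{V_1}-X_V$, as required.

\medskip
$(c)\Rightarrow(d)$. The law of $X_U$ depends only on $t=m(U)$; let $\varphi_t$
be its characteristic function. In particular $\varphi_0=1$, because
$X_\emptyset=0$. By Proposition \ref{prop:ivt}, $I=\{m(U);\;U\in\cA\}$ is an
interval, and any $U\in\cA$ of measure $s+t$ contains some $V\in\cA$ of measure
$s$. Since $X_U=X_V+\Delta X_{U\setminus V}$,
\begin{equation}\label{eq:sg}
\varphi_{s+t}=\varphi_s\,\varphi_t\qquad(s,t\ge0,\ s+t\in I).
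\end{equation}
If $t_n\downarrow0$ in $I$, the same proposition provides a decreasing sequence
$(V_n)$ in $\cA$ with $m(V_n)=t_n$. Its intersection has measure $0$, so
$\varphi_{t_n}\to1$ pointwise.

We claim that $\varphi_t=e^{t\psi}$ on $I$, for the exponent $\psi$ of an
infinitely divisible law. If $I=\{0\}$, take $\psi=0$. Otherwise fix $a>0$ in
$I$. Then $\varphi_a=(\varphi_{a/n})^n$ for all $n$, so $\varphi_a=e^{a\psi}$
for such an exponent. The continuous function $\varphi_{a/n}\,e^{-a\psi/n}$
takes its values among the $n$th roots of unity and is $1$ at the origin, hence
everywhere. By \eqref{eq:sg}, the claim holds on $I\cap a\Q$. For any $t\in I$,
take $r_n\uparrow t$ in $I\cap a\Q$; then
$\varphi_t=e^{r_n\psi}\varphi_{t-r_n}\to e^{t\psi}$.

Next, for $C=U\setminus(U_1\cup\dots\cup U_n)$, we have
\begin{equation}\label{eq:one}
E\big[e^{iz\Delta X_C}\big]=e^{m(C)\psi(z)}
\end{equation}
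by induction on $n$. The case $n=0$ is the claim. For $n\ge1$, the induction
hypothesis applies to $C'=U\setminus\bigcup_{j<n}U_j$ and to
$C'\cap U_n=(U\cap U_n)\setminus\bigcup_{j<n}U_j$. By \eqref{eq:split},
$\Delta X_{C'}$ is the sum of the independent variables $\Delta X_{C'\cap U_n}$
and $\Delta X_C$, and \eqref{eq:one} follows by division.

Finally, split $C_1,\dots,C_n$ successively along all the sets of $\cA$ that
occur in any of their representations. The distinct nonempty pieces
$D_1,\dots,D_p$ are pairwise disjoint sets of $\cC$. With
$w_k=\sum_{j:\,D_k\subseteq C_j}z_j$, repeated use of \eqref{eq:split} gives
\[
\sum_jz_j\ind_{C_j}=\sum_kw_k\ind_{D_k}
\qquad\text{and}\qquad
\sum_jz_j\Delta X_{C_j}=\sum_kw_k\Delta X_{D_k}.
\]
By independence and \eqref{eq:one}, both sides of \eqref{eq:star} equal
$\prod_ke^{m(D_k)\psi(w_k)}$.

\medskip
$(d)\Rightarrow(a)$ and $(b)$. Each property is a special case of
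\eqref{eq:star}.
\begin{itemize}
\item For one set, $\Delta X_C$ has law $\mu^{m(C)}$. Hence $X_{\emptyset'}=0$
and $\Delta X$ is $m$-stationary.
\item For pairwise disjoint sets, the right side is
$\prod_je^{m(C_j)\psi(z_j)}$, so the increments are independent.
\item For $\emptyset=C_0\subseteq C_1\subseteq\dots\subseteq C_n$, the integral
is
\[
\sum_{j=1}^n\big(m(C_j)-m(C_{j-1})\big)\,\psi(z_j+\dots+z_n).
\]
It depends on the sets only through their measures, which gives condition (3) of
Definition \ref{def:levy}.
\item If $U_n\to A$, the characteristic function of $X_{U_n}-X_A$ is
\[
\exp\big\{m(U_n\setminus A)\psi(z)+m(A\setminus U_n)\psi(-z)\big\}.
\]
It tends to $1$ by \eqref{eq:M}, which gives condition (4).
\item If $C\in\cC$ is the disjoint union of sets $C_k\in\cC$, the characteristic
function of $\Delta X_C-\sum_{k\le n}\Delta X_{C_k}$ is
$\exp\{\psi(z)\sum_{k>n}m(C_k)\}$. It tends to $1$ since $m(C)<\infty$. So the
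series converges to $\Delta X_C$ in probability, and almost surely by L\'evy's
theorem.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Canonical representation, {\cite[Theorem 4.3]{HM}}]\label{th:main}
\leavevmode
\begin{enumerate}[(i)]
\item Let $X$ be a set-indexed L\'evy process and let $U_0\in\cA$ have positive
measure. Then $X_{U_0}$ is infinitely divisible and, with
$\mu=(P_{X_{U_0}})^{1/m(U_0)}$,
\begin{equation}\label{eq:marg}
\forall U\in\cA;\quad P_{X_U}=\mu^{m(U)}.
\end{equation}
The law of $X_{U_0}$ determines that of the whole process.
\item A process $X$ with definite increments is a set-indexed L\'evy process
exactly when $\Delta X$ is an $m$-stationary infinitely divisible ISRM.
\item Every infinitely divisible law $\mu$ on $\R$ satisfies \eqref{eq:marg} for
some set-indexed L\'evy process $X$.
\end{enumerate}
In each case, for $C_1,\dots,C_n\in\cC$ and Borel sets $B_1,\dots,B_n$ of $\R$,
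\begin{equation}\label{eq:fdd}
P\big(\Delta X_{C_1}\in B_1,\dots,\Delta X_{C_n}\in B_n\big)
=\int\prod_{j=1}^n\ind_{B_j}\Big(\sum_{J\ni j}x_J\Big)\prod_J\mu^{m(E_J)}(dx_J),
\end{equation}
where $J$ ranges over the nonempty subsets of $\{1,\dots,n\}$ and
$E_J=\bigcap_{j\in J}C_j\setminus\bigcup_{j\notin J}C_j$.
\end{theorem}

For $J=\{j_1,\dots,j_k\}$, the set $E_J$ is the one written
$\cap^{(k)}_{j_1,\dots,j_k}\setminus\cap^{(k+1)}$ in \cite{HM}.

\begin{proof}
In Proposition \ref{prop:main}, assertion $(d)$ gives
$P_{\Delta X_C}=\mu^{m(C)}$ for all $C\in\cC$. So all increments are infinitely
divisible, and $(ii)$ follows. The choice $C=U_0$ identifies $\mu$, which
determines the law of $X$ through \eqref{eq:star}. This proves $(i)$.

Now let $\mu$ be any infinitely divisible law, with exponent $\psi$. The right
side of \eqref{eq:fdd} describes the law of $(\sum_{J\ni j}\xi_J)_{j\le n}$,
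where the $\xi_J$ are independent with laws $\mu^{m(E_J)}$. The sets $E_J$
partition $\bigcup_jC_j$, so this vector has characteristic function
\begin{equation}\label{eq:cf}
\prod_J\exp\Big\{m(E_J)\,\psi\Big(\sum_{j\in J}z_j\Big)\Big\}
=\exp\int_{\cT}\psi\Big(\sum_{j=1}^nz_j\ind_{C_j}\Big)\,dm .
\end{equation}
Thus \eqref{eq:fdd} is a restatement of \eqref{eq:star}.

The right side of \eqref{eq:cf} is symmetric in the pairs $(z_j,C_j)$, and
setting $z_n=0$ deletes $C_n$. These laws are therefore consistent, and
Kolmogorov's theorem yields a process $\{Y_C;\;C\in\cC\}$ which satisfies
\eqref{eq:star} in place of $\Delta X$. If $\sum_jz_j\ind_{C_j}=0$, then
$\sum_jz_jY_{C_j}$ has characteristic function $1$ and so vanishes. Apply this
to $\ind_\emptyset=0$ and to the expansion of
$\ind_C=\ind_U\prod_j(1-\ind_{U_j})$, for any representation
$C=U\setminus\bigcup_jU_j$. By \eqref{eq:ie}, the restriction $X$ of $Y$ to
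$\cA$ has definite increments, and $\Delta X=Y$. The implication
$(d)\Rightarrow(a)$ now gives $(iii)$.
\end{proof}

Proposition \ref{prop:main} also shows that infinite divisibility need not be
assumed in $(ii)$. Inserting the classical formula for $\psi$ in \eqref{eq:one}
gives the L\'evy-Khintchine representation of \cite{HM}.

\begin{remark}
Definition \ref{def:isrm} is stated on $\cC$, as in \cite{HM}, whereas random
measures in \cite{RR} live on a $\delta$-ring, and $\cC$ is in general only a
semiring. The distinction does not affect $(ii)$. Under $(d)$, $\Delta X$ and
\eqref{eq:star} extend by additivity to the ring of finite unions of sets of
$\cC$. For an indexing collection, this ring generates the Borel sets and
contains a countable cover of $\cT$. Hence each Borel set $G$ of finite measure
satisfies $m(G_n\triangle G)\to0$ for some sets $G_n$ of the ring. The
computation made for condition (4) shows that $(\Delta X_{G_n})$ is Cauchy in
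probability, with a limit that depends only on $G$. Identity \eqref{eq:star}
passes to the limit, and the proof of $(d)\Rightarrow(b)$ then applies on the
$\delta$-ring of Borel sets of finite measure.
\end{remark}

\end{document}
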